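\documentclass[11pt]{amsart}
\usepackage{palatino,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\PP{{\mathbf P}}
\def\OO{\mathcal{O}}
\def\EE{\mathbb{E}}
\def\cR{\mathcal{R}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cC{\mathcal{C}}
\def\RR{\overline{\mathbf R}}
\def\MM{\overline{\mathbf M}}
\def\XX{\mathbf X}
\def\UU{\mathbf U}
\def\dr{\delta_0^{\mathrm{ram}}}

\begin{document}
\title{The Kodaira dimension of moduli spaces of pointed Prym curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The Prym moduli space $\cR_g$ classifies pairs $[C,\eta]$, where $C$ is a smooth complex curve of genus $g$ and $\eta\in\mathrm{Pic}^0(C)$ has order two. It is uniruled for $g\leq 9$, see \cite{FV3}, and has non-negative Kodaira dimension for $g\geq 12$, see \cite{FL}, \cite{CEFS}, \cite{Br}, \cite{FJP}, \cite{F}. We study the space
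$$\cR_{g,n}:=\cR_g\times_{\cM_g}\cM_{g,n}$$
of Prym curves with $n$ ordered marked points. For fixed $g$ and large $n$ it is of general type \cite{CHM}. One would like to know at which value of $n$ it stops being uniruled, and what happens there.

For $\cM_{g,n}$ this question goes back to Logan \cite{Lo}. Two striking answers are $\kappa(\cM_{11,11})=19$, due to Farkas and Verra \cite{FV1}, and $\kappa(\cM_{10,10})=0$, due to Barros and Mullane \cite{BM}. Pointed spin curves are studied in \cite{FV4}. We know of no published determination of the transition for Prym curves in any genus $3\leq g\leq 9$. In this paper we compute the Kodaira dimension of $\cR_{g,n}$ for all $n$ when $g=3,4,6,7$. Three spaces of intermediate type appear. The first has dimension $21$.

\begin{theorem}\label{gen6}
The moduli space $\cR_{6,6}$ has Kodaira dimension zero. Furthermore, $\cR_{6,n}$ is uniruled for $n\leq 5$ and of general type for $n\geq 7$.
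\end{theorem}

On a suitable partial compactification $\UU$ of $\cR_{6,6}$ the canonical class equals $2Q+D+\Delta$. Here $Q$ is the pull-back of the ramification divisor of the Prym map $\cR_6\to\mathcal A_5$, the divisor $D$ consists of the sextuples moving in a pencil, and $\Delta$ is the sum of the diagonals. The heart of the matter is the following rigidity statement.

\begin{proposition}\label{rigid}
A rational function on $\UU$ with poles only along $Q$, $D$ and $\Delta$ is constant.
\end{proposition}

In \cite{FV1} the analogues of $D$ and $\Delta$ in genus $11$ are swept by pencils on $K3$ surfaces, marked at their base points. The Prym counterparts of these surfaces are Nikulin surfaces, and in genus $6$ their sections fill up only the divisor $Q$. We therefore use such pencils in codimension two. They force an effective divisor, once restricted to $D$ or to $\Delta$, to contain a large multiple of $Q$. Complete families of smooth curves then show that this multiple is too large.

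In genus $7$ the general Prym curve does lie on a Nikulin surface, and the Kodaira dimension counts the moduli of that surface.

\begin{theorem}\label{gen7}
The $25$-dimensional space $\cR_{7,7}$ has Kodaira dimension $11$. Furthermore, $\cR_{7,n}$ is uniruled for $n\leq 6$ and of general type for $n\geq 8$.
\end{theorem}

The last section deals with lower genus, where the pluricanonical forms come from projective invariants of the marked points.

\begin{theorem}\label{gen34}
\begin{enumerate}
\item $\cR_{3,n}$ is uniruled for $n\leq 8$ and of general type for $n\geq 10$. The $15$-dimensional space $\cR_{3,9}$ has Kodaira dimension $10$.
\item $\cR_{4,n}$ is unirational for $n\leq 9$ and of general type for $n\geq 10$.
\end{enumerate}
\end{theorem}

For $g\geq 12$ and $n\geq 1$, the space $\cR_{g,n}$ is of general type by the results quoted at the outset and Proposition \ref{next} below. The genera $2$, $5$ and $8,\ldots,11$ are not treated here.

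\section{Prym curves and pluricanonical forms}

Throughout, $g\geq 3$. Boldface letters denote stacks, divisor classes are taken on stacks, and $\equiv$ means $\mathbb Q$-linear equivalence. Let $\pi:\RR_g\to\MM_g$ be the smooth stack of stable Prym curves, see \cite{BCF}, \cite{FL}. One has
$$\pi^*\delta_0=\delta_0'+\delta_0''+2\dr.$$
If $a$ is the vanishing cycle modulo $2$, the three terms correspond to the cases $a\cdot\eta=0$ with $a\neq\eta$, then $a=\eta$, and finally $a\cdot\eta=1$. For $1\leq i\leq g/2$ the divisor $\epsilon_i:=\pi^*\delta_i$ is reduced, and we set $\epsilon:=\sum_i\epsilon_i$.

Let $\XX_{g,n}\to\RR_g$ be the $n$-th fibre power of the universal stable curve. It is normal, Gorenstein and birational to $\cR_{g,n}$. If $K_j$ is the relative dualizing class of the $j$-th factor, then
\begin{equation}\label{can}
K_{\XX_{g,n}}=13\lambda-2\delta_0'-2\delta_0''-3\dr-2\epsilon+\sum_{j=1}^nK_j.
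\end{equation}
We write $\EE_m$ for the bundle with fibres $H^0(C,\omega_C^{\otimes m})$, and $\EE:=\EE_1$.

A pluricanonical form is \emph{regular} if it is holomorphic on a smooth projective model. The Kodaira dimension is the transcendence degree of the \emph{Iitaka field}, which is generated by the ratios of regular forms of equal degree. Regular $m$-canonical forms on $\cR_{g,n}$ pull back to sections of $mK_{\XX_{g,n}}$. For the converse we use a standard consequence of stable reduction.

\begin{lemma}\label{val}
Consider a family of smooth curves of genus $g$ over a variety $Y$, with $n$-th fibre power $W$. Let $s$ be a rational section of $\omega_Y^{\otimes m}\otimes\EE_m^{\otimes n}$. Assume the following for each prime divisor $F$ on each smooth model $Y_1$ of $Y$: on a finite cover $\tau$ of $Y_1$ where the family has stable reduction above the generic point of $F$, the section $\tau^*s$ of $\tau^*\omega_{Y_1}^{\otimes m}\otimes\EE_m^{\otimes n}$ has no pole above $F$. Then $s$ is a regular $m$-canonical form on $W$.
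\end{lemma}

\begin{proof}
A divisorial valuation of $\mathbb C(W)$ restricts to a trivial or a divisorial valuation of $\mathbb C(Y)$. In the first case $s$ has no pole, because the generic fibre is smooth and projective. In the second case the valuation lies over some $F\subset Y_1$. Fibre powers of a stable family with smooth generic fibre over a discrete valuation ring have canonical singularities \cite{CHM}. Hence $\EE_m^{\otimes n}$ is the direct image of the $m$-th relative canonical sheaf of a resolution of the pulled-back family. By the base change lemma \cite[Lemma 3.2]{Vi}, it is contained in the pull-back of the corresponding direct image on $Y_1$.
\end{proof}

The next statement is familiar for $\cM_{g,n}$, cf. \cite{FV1}.

\begin{proposition}\label{next}
If $\kappa(\cR_{g,n})\geq 0$, then $\cR_{g,n+1}$ is of general type. If $\cR_{g,n+1}$ is uniruled, then so is $\cR_{g,n}$.
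\end{proposition}

\begin{proof}
Let $\alpha\neq 0$ be a regular $m$-canonical form on $\cR_{g,n}$. By Lemma \ref{val}, the form $\alpha^k\cdot s(x_{n+1})$ is regular for every $s\in H^0(\MM_g,\EE_{mk})$. The relative dualizing class is big on $\MM_{g,1}$. Therefore the Iitaka field of $\cR_{g,n+1}$ contains the function field of $\cM_{g,1}$ attached to the last point. By symmetry this holds for every point, and these fields generate $\mathbb C(\cM_{g,n+1})$. The second claim holds because the fibres of $\cR_{g,n+1}\to\cR_{g,n}$ are not rational.
\end{proof}

\begin{proposition}\label{ext}
\begin{enumerate}
\item Every section of $K_{\XX_{g,n}}$ is a regular form.
\item For $g\geq 4$ and $m\geq1$, every section of $m(K_{\XX_{g,n}}-4\epsilon_1)$ is a regular form.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The $L^2$-norms of local sections of $\EE$ grow at most logarithmically near the boundary. So the canonical form in question is square integrable, hence regular.

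(2) We apply Lemma \ref{val} with $Y=\cR_g$. Let $v$ be the valuation of $F\subset Y_1$, and let $P$ be the stable Prym curve attached to a general point of $F$. A local cyclic cover of $Y_1$ branched along $F$ maps to the deformation space of $P$, and its standard deck transformation induces an automorphism $\sigma$ of $P$. Choose coordinates $\tau_i$ on which $\sigma$ acts with eigenvalues $e^{2\pi\sqrt{-1}\,w_i}$, where $0\leq w_i<1$. Then $v(\tau_i)\in w_i+\mathbb Z_{\geq0}$. Measuring orders in $\omega_{Y_1}$, we have
$$A:=1+v(d\tau_1\wedge\cdots\wedge d\tau_{3g-3})\geq\sum_i v(\tau_i)\geq\sum_i w_i,$$
since $\bigwedge d\log\tau_i$ has at most a simple pole. We must show that $A+4v(\epsilon_1)\geq 1$.

Suppose $P$ does not lie on $\epsilon_1$. By \cite[Proposition 6.6 and Theorem 6.7]{FL}, the group $\mathrm{Aut}(P)$ contains no quasi-reflection, and the coarse moduli space has a canonical singularity at $P$. Thus $A\geq 1$.

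Suppose now that the stable model of $P$ has a tail of genus one, attached at a node $p$. As a representation of $\sigma$, the deformation space is the sum of one line for each node and of the deformation spaces of the pointed normalized components. A cycle of $l$ lines permuted by $\sigma$ contributes at least $(l-1)/2$ to $\sum w_i$. If $\sigma$ moves the tail, then the parameter of $p$ and the modulus of the tail give two such cycles with $l\geq2$, and $A\geq 1$.

So assume that $\sigma$ preserves the tail. We take the parameter $t$ of $p$ as one of the coordinates and put $u:=v(t)$. Then $0<u\leq v(\epsilon_1)$. Let $m_1,m_2$ be the orders of $\sigma$ on the two normalized components $Z_1,Z_2$ through $p$. Then $\mathrm{lcm}(m_1,m_2)\,u\in\mathbb Z$. Let $c_i$ be the contribution to $\sum w_i$ of $Z_i$ and of its nodes other than $p$. We claim that
$$c_i\geq\tfrac13\ \text{ if } m_i\in\{3,6\},\qquad c_i\geq\tfrac12\ \text{ if } m_i=4,\qquad c_i\geq1\ \text{ if } m_i\notin\{1,2,3,4,6\}.$$
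\begin{itemize}
\item If $g(Z_i)\geq2$, an automorphism of order at least $3$ contributes at least $1$ on $H^1(Z_i,T_{Z_i})$, by \cite[\S1]{HM}.
\item If $g(Z_i)=1$, then $m_i\in\{1,2,3,4,6\}$ and $\sigma$ acts on $H^1(Z_i,T_{Z_i})$ by the square of a primitive $m_i$-th root of unity.
\item If $Z_i$ is rational, one of its special points has an orbit of length $m_i$. This gives a cycle of $m_i$ or $m_i/2$ nodes.
\end{itemize}
The claim follows. As $p$ is separating, we obtain
$$A+4v(\epsilon_1)\geq5u+c_1+c_2.$$
We are done if $u\geq\frac15$, or if some $m_i\notin\{1,2,3,4,6\}$. Otherwise $u=\frac16$ or $u=\frac1{12}$. In the first case some $m_i$ is divisible by $3$, and the sum is at least $\frac56+\frac13$. In the second case one $m_i$ equals $4$ and the other is divisible by $3$, so the sum is at least $\frac5{12}+\frac12+\frac13$.
\end{proof}

Let $\cN_k$ be the sheaf on $\RR_g$ with fibres $H^0((\omega\otimes\eta)^{\otimes k})$. It is locally free outside codimension two. The sign ambiguity in the universal Prym bundle plays no role, as only even tensors in $\cN_1$ will occur. Grothendieck--Riemann--Roch gives, cf. \cite[Proposition 1.7]{FL},
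\begin{equation}\label{chern}
c_1(\cN_1)\equiv\lambda-\tfrac14\dr,\qquad c_1(\cN_2)\equiv13\lambda-\delta_0'-\delta_0''-3\dr-\epsilon.
\end{equation}
An $SL_g$-invariant of $n$ points in $\PP^{g-1}$, of degree $k$ in each point, can be evaluated on the marked points of the canonical model. For even $k$ the same can be done with $SL_{g-1}$-invariants and the Prym-canonical model. This produces sections of the $k$-th multiples of the respective classes
\begin{equation}\label{inv}
L_n:=\sum_{j=1}^nK_j-\frac ng\lambda,\qquad L_n':=\sum_{j=1}^nK_j-\frac n{g-1}\Bigl(\lambda-\frac14\dr\Bigr).
\end{equation}
In particular, the determinant is a non-zero section of $L_g$.

In genus $6$ and $7$ the relevant class on $\RR_g$ is
$$N:=7\lambda-\delta_0'-\delta_0''-\tfrac32\dr\equiv c_1(\cN_2)-6c_1(\cN_1)+\epsilon.$$

\begin{proposition}\label{lower}
For $g=6,7$ one has $\kappa(\cR_{g,g})\geq\kappa(\RR_g,N)$.
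\end{proposition}

\begin{proof}
By (\ref{can}),
$$K_{\XX_{g,g}}-4\epsilon_1\equiv2(N-3\epsilon)+L_g+4(\epsilon-\epsilon_1).$$
In view of Proposition \ref{ext}, it suffices to show that an effective $\mathbb Q$-divisor of class $N$ has multiplicity $b\geq3$ along every component $E$ of $\epsilon$. We use test curves as in \cite[\S1]{FL}.

A general pointed curve of genus $h\leq 6$ moves in a pencil of irreducible nodal curves, marked at a base point. For $h=1$ we take plane cubics, with $(\lambda,\delta_0)=(1,12)$. For $h\geq2$ we take a Lefschetz pencil on a $K3$ surface \cite{Mu}, with $(\lambda,\delta_0)=(h+1,6h+18)$. We attach at the base point a fixed general pointed Prym curve of genus $g-h$.

Suppose that at the general point of $E$ the bundle $\eta$ is trivial on one side, of genus $h$. With the trivial bundle on the moving side we get curves $\Gamma$ sweeping $E$. They satisfy $\Gamma\cdot E=-1$, and their singular moving members lie on $\delta_0'$. From $\Gamma\cdot(N-bE)\geq0$ we find $b\geq5$ for $h=1$, and $b\geq11-h\geq5$ otherwise.

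If $\eta$ is non-trivial on both sides, we may assume $h\leq3$. We take all $2^{2h}-1$ Prym structures on the moving side, so that $\Gamma\cdot E=-(2^{2h}-1)$. Each singular member contributes $2^{2h-1}-1$ to $\delta_0'$ and $2^{2h-2}$ to $\dr$. For $h=1,2,3$ respectively we get
$$b\geq12\cdot\tfrac56-7=3,\qquad b\geq30\cdot\tfrac{13}{15}-21=5,\qquad b\geq36\cdot\tfrac{55}{63}-28>3.\qedhere$$
\end{proof}

\section{Pointed Prym curves of genus $6$}

A polarized Nikulin surface of genus $g$ is a $K3$ surface $S$ with a smooth curve $C$ of genus $g$ and eight disjoint smooth rational curves, disjoint from $C$, whose sum equals $2e$ in $\mathrm{Pic}(S)$. Then $[C,e_{|C}]\in\cR_g$. We only use the standard family of such surfaces, which is irreducible of dimension $11$. By \cite[Proposition 1.4]{FV2}, a general pencil in $|C|$ on a general $S$ gives a curve $\Xi\subset\RR_g$ whose members have irreducible stable models, and
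\begin{equation}\label{nik}
\Xi\cdot\lambda=g+1,\qquad\Xi\cdot\delta_0'=6g+2,\qquad\Xi\cdot\delta_0''=0,\qquad\Xi\cdot\dr=8.
\end{equation}
The base locus of a general pencil containing $C$ is a general canonical divisor of $C$. If the $j$-th marked point is a base point, then $\Xi\cdot K_j=1$.

For $g=6$ the multiplication map $\mu:\mathrm{Sym}^2\cN_1\to\cN_2$ is generically an isomorphism between bundles of rank $15$. Let $Q$ be the closure of its degeneracy locus in $\cR_6$. We need two known facts:
\begin{itemize}
\item $Q$ is irreducible, and is the closure of the locus of Nikulin sections \cite{FV2};
\item away from $\epsilon$ one has $Q\equiv7\lambda-\delta_0'-4\delta_0''-\frac32\dr$, see \cite{FGSV}.
\end{itemize}
In particular $\Xi\cdot Q=-1$. We also write $Q$ for its pull-backs.

Let $\UU\subset\XX_{6,6}$ be the smooth open substack where the stable curve is irreducible, the marked points are smooth points, and the Prym curve does not lie on $\delta_0''$. On $\UU$ the determinant vanishes along $D+\Delta$, where $\Delta=\sum_{i<j}\Delta_{ij}$ is the sum of the diagonals and
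$$D:=\bigl\{H^0(C,\omega_C(-x_1-\cdots-x_6))\neq0\bigr\}.$$
Thus
\begin{equation}\label{dec}
D+\Delta\equiv\sum_{j=1}^6K_j-\lambda,\qquad K_{\UU}\equiv2Q+D+\Delta.
\end{equation}

Our second supply of curves comes from complete families. Any two points of $\cM_6$ lie on a complete curve in $\cM_6$, because the Satake boundary has codimension at least two. Hence through a general point of $\cR_6$ there passes a non-isotrivial family $\cC\to B$ of smooth Prym curves over a smooth projective curve. If $\ell:=\deg_B\lambda>0$, then $\omega_{\cC/B}^2=12\ell$ and $B\cdot Q=7\ell$. On the fifth fibre power $\cC^5_B$ the five classes $K_j$ are nef. Let $\gamma$ be their product divided by $10^3\ell$. It meets effective divisors non-negatively, and
\begin{equation}\label{gamma}
\gamma\cdot\lambda=100,\qquad\gamma\cdot Q=700,\qquad\gamma\cdot K_j=120,\qquad\gamma\cdot\Delta_{ij}=12.
\end{equation}

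We now deduce Theorem \ref{gen6} from Proposition \ref{rigid}, which is proved in the next section.

\begin{proof}[Proof of Theorem \ref{gen6}]
The section $\det\mu$ shows that $N$ is effective, so $\kappa(\cR_{6,6})\geq0$ by Proposition \ref{lower}. By (\ref{dec}) and Proposition \ref{rigid}, all plurigenera are at most one. Thus $\kappa(\cR_{6,6})=0$, and Proposition \ref{next} takes care of $n\geq7$.

It remains to prove that $\cR_{6,5}$ is uniruled. If it is not, a smooth model has pseudo-effective canonical class \cite{BDPP}. Fix an ample class $H$ on $\XX_{6,5}$. For every rational $t>0$ we can then write
$$K_{\XX_{6,5}}+tH\equiv c_tQ+Z_t,$$
with $Z_t$ effective and not containing $Q$. Five general points of $C$ lie on a general canonical divisor, so Nikulin pencils marked at five base points sweep $Q$. For these, $\Xi\cdot K_{\XX_{6,5}}=91-76-24+5=-4$, hence $c_t\geq4-t\,\Xi\cdot H$. On the other hand, (\ref{gamma}) gives
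$$1900+t\,\gamma\cdot H\geq700\,c_t.$$
Here we fix one curve $B$ through a very general point, so that $\cC^5_B$ lies in none of the $Z_t$. For small $t$ the two inequalities are incompatible.
\end{proof}

\section{The rigidity of the divisor $Q+D+\Delta$}

All fibres of $D$ over its image in $\RR_6$ have dimension $5$. Over a smooth non-hyperelliptic curve the fibre is reduced and irreducible, because a general canonical divisor is reduced and its monodromy group is the full symmetric group. Consequently $D$ is a prime divisor, and $Q$ pulls back to a prime Cartier divisor on the normalization $D^\nu$. The same is true on $\Delta_{12}$.

\begin{lemma}\label{restrict}
Let $Z\equiv qQ+xD+y\Delta$ be an effective divisor on $\UU$ containing neither $D$ nor $\Delta_{12}$. Then the class $x(D-Q)+y\Delta$ is effective on $D^\nu$, and the class $xD+y(\Delta-Q)$ is effective on $\Delta_{12}$.
\end{lemma}

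\begin{proof}
Nikulin pencils marked at six distinct base points are complete curves in $\UU$ sweeping $D\cap Q$. They miss $\Delta$, so (\ref{nik}) and (\ref{dec}) give $\Xi\cdot D=6-7=-1$. Write $Z_{|D^\nu}=kQ_{|D^\nu}+Z'$, with $Z'$ effective and not containing $Q_{|D^\nu}$. Lifting a general pencil to $D^\nu$ we get
$$0\leq\Xi\cdot Z'=-q-x+k.$$
Therefore $Z-(q+x)Q$ is effective on $D^\nu$.

Similarly, $\Delta_{12}\cap Q$ is swept by Nikulin pencils with $x_1=x_2,x_3,\ldots,x_6$ at five distinct base points. Now $\Xi\cdot\Delta=-\Xi\cdot K_1=-1$, hence $\Xi\cdot D=0$. The same argument shows that $Z-(q+y)Q$ is effective on $\Delta_{12}$.
\end{proof}

\begin{lemma}\label{ondelta}
If $xD+y(\Delta-Q)$ is effective on $\Delta_{12}$, then $572x\geq652y$.
\end{lemma}

\begin{proof}
Over a complete curve $B$ through a general point, $\Delta_{12}$ is the fibre power $\cC^5_B$. There the class $\Delta_{12}$ restricts to $-K_1$, and each of the other fourteen $\Delta_{ij}$ restricts to a diagonal. By (\ref{dec}) and (\ref{gamma}),
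$$\gamma\cdot\Delta=-120+14\cdot12=48,\qquad\gamma\cdot D=6\cdot120-100-48=572.$$
Hence $572x+(48-700)y\geq0$.
\end{proof}

\begin{lemma}\label{ond}
If $x(D-Q)+y\Delta$ is effective on $D^\nu$, then $5y\geq6x$.
\end{lemma}

\begin{proof}
Again let $B$ pass through a general point. Let $\PP\to B$ be the bundle of lines in $\EE$, with fibre class $F$ and $\zeta:=c_1(\OO_\PP(1))$. An effective divisor of numerical class $a\zeta+bF$ is a non-zero map from $\mathrm{Sym}^a\EE$ to a line bundle of degree $b$. The Hodge bundle is nef, so $b\geq0$.

Let $T_k\to\PP$ parametrize the tuples $([\omega],x_1,\ldots,x_k)$ with $x_1+\cdots+x_k\leq\mathrm{div}(\omega)$. It is integral, and finite flat of degree $10!/(10-k)!$ over $\PP$. For a divisor class $\alpha$ on $T_6$, let $\beta(\alpha)$ be the coefficient of $F$ in the push-forward of $\alpha$ to $\PP$, divided by the degree of $T_6$. The normalization of $T_6$ maps to $D^\nu$, and its image contains a general fibre. Therefore
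$$\beta\bigl(x(D-Q)+y\Delta\bigr)\geq0.$$

Put $K:=c_1(\omega_{\cC/B})$. The divisor $T_1\subset\cC\times_B\PP$ has class $K+\zeta$. The diagonal of $T_2$ is the ramification divisor of $T_1\to\PP$, which has class $2K+\zeta$ on $T_1$. The products $(K+\zeta)K$ and $(K+\zeta)(2K+\zeta)$ push forward to $12\ell F+10\zeta$ and $24\ell F+30\zeta$. As $T_1$ and $T_2$ have degrees $10$ and $90$, we find
$$\beta(K_j)=\tfrac{12}{10}\ell,\qquad\beta(\Delta)=15\cdot\tfrac{24}{90}\ell=4\ell,\qquad\beta(\lambda)=\ell,\qquad\beta(Q)=7\ell.$$
By (\ref{dec}), $\beta(D)=(\frac{36}5-1-4)\ell=\frac{11}5\ell$. The inequality becomes $-\frac{24}5x+4y\geq0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rigid}]
Suppose $f$ is a non-constant function as in the statement. One of the elementary symmetric functions of its $\mathfrak S_6$-translates is non-constant, so we may assume that $f$ is $\mathfrak S_6$-invariant. Its polar divisor is then $qQ+xD+y\Delta$, with $q,x,y\geq0$. After subtracting a general constant, its zero divisor $Z$ contains none of $Q$, $D$, $\Delta_{ij}$.

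The three lemmas give $\frac65x\leq y\leq\frac{572}{652}x$, so $x=y=0$. Thus $f$ has no poles on a general fibre $C^6$, and it comes from $\cR_6$. A general Nikulin pencil does not lie in $Z$, hence $0\leq\Xi\cdot Z=-q$ and $f$ is regular on $\cR_6$. It is then integral over $H^0(\cM_6,\OO)=\mathbb C$, a contradiction.
\end{proof}

\section{The Kodaira dimension of $\cR_{7,7}$}

We use the following result from \cite{FV2}. A general $[C,\eta]\in\cR_7$ is a section of a general Nikulin surface $S$ of genus $7$. Its Prym-canonical model $C\subset\PP^5$ lies on exactly three independent quadrics, and their intersection is the smooth surface $S$, embedded by $|C-e|$.

\begin{proof}[Proof of Theorem \ref{gen7}]
Choose an $11$-dimensional family of polarized Nikulin surfaces dominating their moduli space. Let $W_n$ be the variety of tuples $(S,C',x_1,\ldots,x_n)$, where $C'\in|C|\cong\PP^7$ is smooth and $x_j\in C'$. It has dimension $18+n$, so the dominant map $W_n\dashrightarrow\cR_{7,n}$ is generically finite.

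For $n\leq7$, the variety $W_n$ is birationally a $\PP^{7-n}$-bundle over the family of the products $S^n$. Hence $\cR_{7,n}$ is uniruled for $n\leq6$. For $n=7$, the easy addition inequality gives
$$\kappa(\cR_{7,7})\leq\kappa(W_7)\leq\kappa(S^7)+11=11.$$

For the opposite inequality, consider $\mu:\mathrm{Sym}^2\cN_1\to\cN_2$, where the ranks are now $21$ and $18$. The section $\wedge^{18}\mu$ is the Pl\"ucker point of the net of quadrics containing $C$. An $SL_6$-invariant of degree $k$ in the Pl\"ucker coordinates therefore gives a section of $k\bigl(c_1(\cN_2)-6c_1(\cN_1)\bigr)$, and hence one of $kN$ when $k$ is sufficiently divisible.

The nets whose base locus is a smooth surface form the complement of an invariant hypersurface in $G(3,21)$. They all have finite stabilizers, so they are stable and the invariants separate their orbits. The surfaces $S$ depend on $11$ moduli. Thus the ratios of our sections generate a field of transcendence degree $11$, and Proposition \ref{lower} yields $\kappa(\cR_{7,7})\geq11$. Proposition \ref{next} covers the range $n\geq8$.
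\end{proof}

\section{Pointed Prym curves of genus $3$ and $4$}

We view theta characteristics as quadratic forms $q$ on $H_1(C,\mathbb Z/2)$. Consider the product of the $2^{2g-2}$ even theta constants with $q(\eta)=1$. It defines an effective $\mathbb Q$-divisor $\Theta\equiv2^{2g-3}\lambda$ on $\RR_g$. Its interior part is supported on the odd Prym-null divisor studied in \cite{MP}.

\begin{lemma}\label{theta}
The multiplicities of $\Theta$ along $\delta_0',\delta_0'',\dr$ are $1,2,\frac32$ for $g=3$, and $4,8,7$ for $g=4$. All other multiplicities are integers. Moreover, $\Theta\geq2\epsilon$ for $g=3$ and $\Theta\geq12\epsilon$ for $g=4$.
\end{lemma}

\begin{proof}
At a non-separating node with vanishing cycle $a$ and parameter $t$, a theta constant has order $\frac18$ in $t$ if $q(a)=1$, and order $0$ otherwise. The number of even forms with $q(a)=q(\eta)=1$ equals $2^{2g-3}$, $2^{2g-2}$ and $2^{2g-3}-2^{g-2}$ on the three divisors. Along $\dr$ the parameter $t$ vanishes to order two.

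At a separating node the theta constants are holomorphic in $t$, and they vanish when $q$ is odd on both sides. In genus $1,2,3$ there are $1,6,28$ odd forms, of which $1,4,16$ take the value $1$ on a given non-zero vector. Depending on the component of $\epsilon$, the number of vanishing factors is thus $6$, $4$ or $2$ for $g=3$. For $g=4$ it is $28$, $16$ or $12$ on $\epsilon_1$, and $24$ or $16$ on $\epsilon_2$.
\end{proof}

Theorem \ref{gen34} follows from Proposition \ref{next} and the next three statements.

\begin{proposition}
One has $\kappa(\cR_{3,9})\geq10$.
\end{proposition}

\begin{proof}
First, $\RR_3$ is simply connected. Its fundamental group is a quotient of the stabilizer of $\eta$ in the mapping class group. In this quotient the non-separating Dehn twists $T_a$ with $a\cdot\eta=0$ are trivial, and so are all squares of non-separating twists. These squares generate the level two subgroup \cite{Hu}. The transvections in $\eta^\perp$ generate the stabilizer of $\eta$ in $Sp_6(\mathbb F_2)$. So the quotient is trivial, and $\mathrm{Pic}(\RR_3)$ is torsion free.

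It follows that the integral divisor $2\Theta$ is linearly equivalent to $16\lambda$. By Lemma \ref{theta}, the line bundle
$$K_{\XX_{3,9}}-L_9=16\lambda-2\delta_0'-2\delta_0''-3\dr-2\epsilon$$
has a non-zero section. Each partition of the nine points into three triples gives a product of three determinants, which is a section of $L_9$. By Proposition \ref{ext}(1) we obtain regular canonical forms.

Their ratios include all ratios of multilinear invariants of any six of the points. These invariants map $(\PP^2)^6/\!/SL_3$ with degree two onto $\PP^4$, see \cite[\S9.4]{Do}. Applying this to the sextuples $\{1,2,3,4,5,j\}$, we see that the canonical forms determine the configuration of the nine points in $\PP^2$ up to finitely many choices. A general such configuration lies on a smooth quartic, and it has $10$ moduli.
\end{proof}

\begin{proposition}
The space $\cR_{3,8}$ is uniruled, and $\kappa(\cR_{3,9})\leq10$.
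\end{proposition}

\begin{proof}
Fix general points $p_1,\ldots,p_n\in\PP^2$, where $n=8$ or $9$. The corresponding fibre $F_n$ of $\cR_{3,n}\dashrightarrow(\PP^2)^n/\!/SL_3$ consists of the pairs $(C,\eta)$ with $C$ a smooth quartic through the $p_i$.

Recall the classical description of such pairs, cf. \cite[\S6.2]{Do}. A basis $s,t$ of $H^0(\omega_C\otimes\eta)$ determines independent conics $q_0,q_1,q_2$ restricting to $s^2,st,t^2$, and $C$ has equation $q_1^2-q_0q_2=0$. Conversely, every triple of conics for which this quartic is smooth arises in this way. Let $Y_n\subset\PP^{17}$ be defined by the $n$ quadrics $(q_1^2-q_0q_2)(p_i)=0$, and let $Y_n^\circ$ be the open subset giving smooth quartics. Then $Y_n^\circ$ maps onto $F_n$, and the fibres are the orbits of $G:=PGL_2$.

The lines on $Y_8$ through a given point are cut out by $16$ equations in $\PP^{16}$, so there is at least one. The closure of a $G$-orbit in $Y_8^\circ$ is the image of $\PP^3$ under an injective morphism given by quadrics, so it contains no line. Hence $F_8$ is uniruled, and so is $\cR_{3,8}$.

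Now let $n=9$. The locus $\Lambda\subset\PP^{17}$ where $q_1^2=q_0q_2$ consists of the triples $c\cdot(a^2,ab,b^2)$, and it has dimension $6$. Outside $\Lambda$ each general point $p_i$ imposes one condition. It follows that $Y_9$ has pure dimension $8$ and that $Y_9^\circ$ is dense in it. By generic smoothness, $Y_9^\circ$ is smooth. Thus $Y_9$ is a reduced complete intersection with trivial dualizing sheaf. On the normalization $Y$ of any of its components, $-K_Y$ is therefore effective.

If a triple has a positive-dimensional stabilizer in $G$, its three conics are proportional. Since no conic contains all the $p_i$, such a point of $Y_9$ lies in $\Lambda$. So, outside codimension two, the vector fields of $G$ span a trivial subbundle $\mathfrak g\subset T_Y$. Regular $m$-canonical forms on a component of $F_9$ then pull back injectively to sections of $\det(T_Y/\mathfrak g)^{-m}=\OO_Y(mK_Y)$. Hence every component of $F_9$ has Kodaira dimension at most $0$, and easy addition gives $\kappa(\cR_{3,9})\leq10$.
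\end{proof}

\begin{proposition}
The space $\cR_{4,n}$ is unirational for $n\leq9$, and $\cR_{4,10}$ is of general type.
\end{proposition}

\begin{proof}
Let $\Sigma$ be the blow-up of $\PP^2$ at the six vertices of a complete quadrilateral. Let $h$ be the class of a line and $H:=-K_\Sigma$. The system $|H|$ maps $\Sigma$ onto the four-nodal Cayley cubic, and the sum of the four contracted curves is $2(H-h)$. By \cite{Ca}, a general Prym curve of genus $4$ is a curve $C\in|2H|\cong\PP^9$, with $\eta=\OO_C(H-h)$. So for $n\leq9$ the space $\cR_{4,n}$ is dominated by a variety birational to $\Sigma^n\times\PP^{9-n}$.

For $n=10$, formulas (\ref{can}) and (\ref{inv}) give
$$K_{\XX_{4,10}}-4\epsilon_1\equiv\tfrac25L_{10}+\tfrac35L_{10}'+\Bigl(\tfrac12\Theta-2\delta_0'-2\delta_0''-\tfrac72\dr-6\epsilon_1-2\epsilon_2\Bigr).$$
The last term is effective by Lemma \ref{theta}. By Proposition \ref{ext}, the Iitaka field contains the projective invariants of the ten points both in the canonical $\PP^3$ and in the Prym-canonical $\PP^2$. It remains to see that these two configurations determine a general pointed Prym curve.

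They give ten points on $C\subset\Sigma\subset\PP^3\times\PP^2$, where $\Sigma$ is embedded by $|H|$ and $|h|$. The six vertices lie on no conic, so by the Hilbert--Burch theorem $\Sigma$ is cut out by three bilinear forms. A bilinear form vanishing at ten general points of $C$ vanishes on $C$, since $h^0(\omega_C^{\otimes2}\otimes\eta)=9$. It then vanishes on $\Sigma$, since $h-H$ is not effective. Thus the ten points determine $\Sigma$. Finally, $C$ is the only member of $|2H|$ through them, because $h^0(\omega_C^{\otimes2})=9$.
\end{proof}

\end{document}
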